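\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spaces with almost enough affine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $n$ affine functions separate all points at distance larger than $\eps$ in a geodesic space of diameter $D$, then the space is a convex subset of a normed space up to an additive error of order $\eps^{1/3}(D\log n)^{2/3}$. Compact examples show that this order is optimal in all three parameters. For $\eps=0$ we recover a theorem of Hitzelberger and Lytchak.
\end{abstract}

\maketitle

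\section{Introduction}

A function on a geodesic metric space $X$ is called affine if along every geodesic it is an affine function of the arclength. Under curvature assumptions, Lipschitz affine functions are well understood. They come from a flat factor of $X$, or of a canonical product into which $X$ embeds (\cite{In}, \cite{AB}, \cite{LS}, \cite{LaS}). For general spaces the basic result is due to Hitzelberger and Lytchak \cite{HL}: affine functions separate the points of $X$ exactly when $X$ is isometric to a convex subset of a strictly convex normed space.

This theorem gives no information once two points, however close, fail to be separated. We determine how much of it survives if separation is only required above some scale.

\begin{thm}\label{main}
Let $X$ be a geodesic metric space of diameter at most $D$, let $\eps\geq0$ and $n\geq 2$. Let $F=(f_1,\dots,f_n):X\to\R^n$ have affine components and assume that $F(x)\neq F(y)$ whenever $d(x,y)>\eps$. Then $F(X)$ is convex and there is a seminorm on $\R^n$ such that
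$$
\big|\,d(x,y)-\Vert F(x)-F(y)\Vert\,\big|\leq c_1\,\eps^{1/3}(D\log n)^{2/3}
$$
for all $x,y\in X$. Here $c_1$ is a universal constant.
\end{thm}

The space need not be complete and the functions need not be continuous. The theorem bounds the Gromov--Hausdorff distance from $X$ to a convex subset of a normed space. This distance is trivially at most $D$. Apart from that, the estimate cannot be improved, even if we ask for compactness and give up the map $F$ in the conclusion.

\begin{thm}\label{sharp}
There is a universal constant $c_2>0$ with the following property. For all $n\geq2$ and $0<\eps\leq D$ there are a compact geodesic space $X$ and a map $F$ as in Theorem~\ref{main}, such that the Gromov--Hausdorff distance from $X$ to any convex subset of any normed space is at least
$$
c_2\min\big\{D,\ \eps^{1/3}(D\log n)^{2/3}\big\}.
$$
\end{thm}

In particular, two natural extensions of \cite{HL} are false. The first is stability without a bound on the number of functions. The second is suggested by the expectation, formulated in \cite{HL}, that a space resembles a Banach space in the directions seen by its affine functions. Let $\bar d$ be the largest pseudometric on $X$ that is at most $d$ and vanishes on all pairs not separated by affine functions. We call the associated metric space the affine quotient of $X$.

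\begin{cor}\label{negative}
\begin{enumerate}
\item For each $\eps>0$ there is a compact geodesic space of diameter at most $1$ in which affine functions separate all points at distance larger than $\eps$, but which has Gromov--Hausdorff distance at least $c_2$ from all convex subsets of normed spaces.
\item There is a compact geodesic space whose affine quotient is not isometric to a convex subset of a normed space.
\end{enumerate}
\end{cor}

Theorem~\ref{main} can also be read as a statement about metrics on a convex set for which linear intervals are almost geodesics of constant speed. We will prove it in this more general form.

\begin{thm}\label{convex}
Let $C\subset\R^n$ be convex, $n\geq2$. Let $d$ be a pseudometric on $C$ such that $d\leq D$ and
\begin{equation}\label{almost}
d\big(p,(1-t)p+tq\big)\leq t\,d(p,q)+\eps\qquad(p,q\in C,\ 0\leq t\leq1).
\end{equation}
Then there is a seminorm on $\R^n$ such that $|d(p,q)-\Vert p-q\Vert|$ is bounded on $C\times C$ by a universal multiple of $\eps^{1/3}(D\log n)^{2/3}$.
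\end{thm}

For $\eps=0$ the restrictions on dimension and diameter disappear (Subsection~\ref{exact}). Thus Theorem~\ref{convex} contains the main results of \cite{HL}, including their version for bicombings.

The exact case has been extended in other directions. Foertsch and Lytchak \cite[Section 3]{FL} treat continuous non-injective affine images of convex sets and give a three point criterion. Affine images of Riemannian manifolds are described in \cite{Ly}, and those Hadamard spaces with geometric group actions that have non-trivial affine images are determined in \cite{Le}. We are not aware of an earlier quantitative version. The proof in \cite{HL} produces a Finsler structure and differentiates it almost everywhere, and for $\eps>0$ no such structure is available.

We use instead one inequality for parallelograms and iterate it along a random walk. The device of a random walk with drift is borrowed from the work of Polymath on homogeneous length functions \cite{Po}. It shows that $d$ is translation invariant up to an error of order $\eps^{1/3}D^{2/3}$. The Hyers--Ulam theorem on approximately convex functions \cite{HU}, whose optimal constant grows like $\log n$ \cite{DHR}, would then lead to the factor $\log n$. To obtain $(\log n)^{2/3}$ we couple the walk with a martingale on the simplex, a discrete relative of Eldan's stochastic localization \cite{El}.

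\begin{rem}
We have not tried to optimize the constants. The examples in Theorem~\ref{sharp} are compact subsets of function spaces, and we do not know whether a better estimate holds if $X$ is assumed to be a manifold.
\end{rem}

Section~\ref{easy} derives Theorem~\ref{main} and the exact case from Theorem~\ref{convex}. In Section~\ref{reduct} we reduce Theorem~\ref{convex} to a Jensen inequality, which is proved in Section~\ref{final}. Section~\ref{examples} contains the examples.

\section{Preliminaries}

\subsection{Constants}
We write $O(a)$ for a quantity whose absolute value is at most a universal multiple of $a$. The assumptions of Theorems~\ref{main} and~\ref{convex} remain true if $\eps$ is replaced by $\min\{\eps,D\}$, so in their proofs we assume $\eps\leq D$ and $D>0$.

\subsection{Vector spaces}
The Euclidean norm is denoted by $|\cdot|$. If $C$ is convex, then $C-C$ is convex and symmetric, and every vector in its span is a multiple of one of its elements.

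The entropy $H(\theta)=-\sum\theta_i\log\theta_i$ of a probability vector $\theta\in\R^k$ lies in $[0,\log k]$. Let $|s_i|<1$ and $\sum\theta_is_i=0$, and set $\theta_i^\pm=\theta_i(1\pm s_i)$. Then $\theta^\pm$ are probability vectors. Since $(1+s)\log(1+s)+(1-s)\log(1-s)\geq s^2$, we have
\begin{equation}\label{entropy}
\tfrac12H(\theta^+)+\tfrac12H(\theta^-)\leq H(\theta)-\tfrac12\sum\theta_is_i^2 .
\end{equation}

\subsection{Metric spaces}\label{metric}
Geodesics are globally minimizing. A complete space in which any two points have a midpoint is geodesic. A geodesic in the $\ell^2$-product of two metric spaces projects to geodesics of constant speed in the factors \cite[I.5.3]{BH}.

A correspondence between two sets is a relation that projects onto both. For metric spaces, its distortion is the supremum of $|d(x,x')-d(y,y')|$ over corresponding pairs $(x,y)$ and $(x',y')$. The Gromov--Hausdorff distance is half the infimum of all distortions.

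\section{Easy implications}\label{easy}

\subsection{Evaluation}\label{evaluation}
We deduce Theorem~\ref{main} from Theorem~\ref{convex}. As in \cite{HL}, the map $F$ sends geodesics to linear intervals, so $C=F(X)$ is convex. Choose $s:C\to X$ with $F\circ s=\mathrm{id}$ and set $d_C(p,q)=d(s(p),s(q))$.

A geodesic from $s(p)$ to $s(q)$ contains a point $z$ with $F(z)=(1-t)p+tq$ and $d(s(p),z)=t\,d_C(p,q)$. Every $x\in X$ has distance at most $\eps$ from $s(F(x))$. Hence $d_C$ satisfies \eqref{almost}, and $|d(x,y)-d_C(F(x),F(y))|\leq2\eps$. Theorem~\ref{main} follows.

We only used that any two points are joined by one geodesic along which $F$ is affine. So Theorem~\ref{main} also holds for functions that are affine with respect to a bicombing.

\subsection{The exact case}\label{exact}
Let $C$ be a convex subset of any real vector space, and let $d$ be a pseudometric on $C$ that satisfies \eqref{almost} with $\eps=0$. On the convex hull $P$ of finitely many points of $C$, the function $d$ is bounded. This follows by induction, since each point of $P$ lies between a fixed vertex and a point in the hull of the others.

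By Theorem~\ref{convex}, a seminorm on the span of $P-P$ induces $d$ on $P$, and this seminorm is unique. Therefore these seminorms fit together, and $d$ is induced by a seminorm on the span of $C-C$. No continuity assumption is needed.

If a family of functions, affine along a bicombing, separates the points of $X$, then evaluation identifies $X$ with such a set $C$ and the seminorm is a norm. This is the main implication of \cite[Theorem 1.3]{HL}. For functions that are affine along all geodesics, strict convexity follows as in \cite[Section 3.1]{HL}.

\section{Reduction}\label{reduct}

In this section and the next one, $C$ and $d$ are as in Theorem~\ref{convex}. We set
$$
\delta=\eps^{1/3}D^{2/3}\geq\eps .
$$
In the proofs of Lemma~\ref{transl} and Proposition~\ref{jensen} we assume $\eps>0$; for $\eps=0$ these statements follow by taking limits. Applying \eqref{almost} from both ends of an interval and using the triangle inequality, we get
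\begin{equation}\label{both}
\big|\,d\big(p,(1-t)p+tq\big)-t\,d(p,q)\big|\leq\eps .
\end{equation}

\subsection{Parallelograms}
Everything rests on the following observation.

\begin{lem}\label{par}
If $p,q,p+w,q+w\in C$, then
$$
d(p,q)\leq\tfrac12\,d(p+w,q)+\tfrac12\,d(p,q+w)+2\eps .
$$
\end{lem}

\begin{proof}
The point $m=\frac12(p+q+w)$ is the linear midpoint of both $[p,q+w]$ and $[q,p+w]$. Apply \eqref{almost} to both terms on the right of $d(p,q)\leq d(p,m)+d(q,m)$.
\end{proof}

\begin{lem}\label{transl}
If $p,q,p+w,q+w\in C$, then $|d(p,q)-d(p+w,q+w)|\leq11\delta$.
\end{lem}

\begin{proof}
Fix an integer $N\geq1$ and set $p_i=p+\frac iNw$ and $q_j=q+\frac jNw$. For $0\leq i,j<N$, Lemma~\ref{par} gives
$$
d(p_i,q_j)\leq\tfrac12\,d(p_{i+1},q_j)+\tfrac12\,d(p_i,q_{j+1})+2\eps .
$$
Start at $(0,0)$ and increase $i$ or $j$ by one, each with probability $\frac12$, until one of them equals $N$. Let $(I,J)$ be the final position. There are fewer than $2N$ steps, hence $d(p,q)\leq\E\,d(p_I,q_J)+4N\eps$. The difference $i-j$ performs a simple random walk, so $\E(I-J)^2\leq2N$ by optional stopping.

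By \eqref{almost} we have $d(p_I,q_J)\leq d(p_N,q_N)+D|I-J|/N+\eps$. Thus
$$
d(p,q)\leq d(p+w,q+w)+D\sqrt{2/N}+(4N+1)\eps .
$$
For $N=\lceil(D/\eps)^{2/3}\rceil$ the error is at most $11\delta$. The opposite inequality follows by symmetry.
\end{proof}

\subsection{An almost convex function}
On $K=C-C$ define
$$
\psi(v)=\inf\{d(p,q)\ :\ p,q\in C,\ q-p=v\}.
$$
This function is even, vanishes at $0$ and takes values in $[0,D]$.

\begin{lem}\label{psi}
For $p,q\in C$, $v,v'\in K$ and $t\in[0,1]$ we have
\begin{enumerate}
\item $0\leq d(p,q)-\psi(q-p)\leq11\delta$;
\item $|\psi(tv)-t\psi(v)|\leq12\delta$;
\item $\psi(tv+(1-t)v')\leq t\psi(v)+(1-t)\psi(v')+O(\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{transl}, and the second follows from it and \eqref{both}. For the third, write $v=q-p$ and $v'=q'-p'$. The points $tp+(1-t)p'$, $tq+(1-t)p'$ and $tq+(1-t)q'$ lie in $C$ and have consecutive differences $tv$ and $(1-t)v'$. Now use the triangle inequality together with (1) and (2).
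\end{proof}

Let $\Delta_k\in[0,D]$ be the supremum of $\psi(\sum\theta_iv_i)-\sum\theta_i\psi(v_i)$ over all $v_1,\dots,v_k\in K$ and all probability vectors $\theta$. It is non-decreasing in $k$. The main estimate is the following one.

\begin{prop}\label{jensen}
For all $k\geq2$ we have $\Delta_k=O\big(\eps^{1/3}(D\log k)^{2/3}\big)$.
\end{prop}

\subsection{Construction of the seminorm}
We show that Proposition~\ref{jensen} implies Theorem~\ref{convex}. Seminorms extend from subspaces, so it suffices to work on the span of $K$. Set $\Delta=\Delta_{n+2}+12\delta$ and
$$
\Vert v\Vert=\inf\Big\{\sum t_i\big(\psi(v_i)+\Delta\big)\ :\ v=\sum t_iv_i,\ t_i\geq0,\ v_i\in K\Big\},
$$
where the sums are finite. This is a seminorm, and $\Vert v\Vert\leq\psi(v)+\Delta$ on $K$.

Conversely, take $v\in K$ and a representation of $v$ as above. By Carath\'eodory's theorem for cones in $\R^{n+1}$, we may assume that it has at most $n+1$ terms, without changing the value of the sum to be minimized. Let $T=\sum t_i$. If $T\leq1$, we add the vector $0$ with weight $1-T$ and get $\psi(v)\leq\sum t_i\psi(v_i)+\Delta$. If $T>1$, then Lemma~\ref{psi}(2) gives
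$$
\psi(v)\leq T\psi(v/T)+12T\delta\leq\sum t_i\psi(v_i)+T\Delta .
$$
In both cases $\psi(v)\leq\sum t_i(\psi(v_i)+\Delta)+\Delta$. Hence $|\psi(v)-\Vert v\Vert|\leq\Delta$ on $K$, and Theorem~\ref{convex} follows from Lemma~\ref{psi}(1).

\section{Final step}\label{final}

It remains to prove Proposition~\ref{jensen}. We deform an interval in the direction $\sum\theta_iv_i$ at random until one of the $v_i$ dominates. Each deformation perturbs the direction slightly. The gain over the Hyers--Ulam argument is that these perturbations form a martingale, so their variances add.

\subsection{Two moves}
We describe an interval by its center $P$ and half-vector $V$, and write $\varphi(P,V)=d(P-V,P+V)$. If $P\pm V$ and $P\pm V+2W$ lie in $C$, then Lemma~\ref{par} reads
\begin{equation}\label{step}
\varphi(P,V)\leq\tfrac12\varphi(P+W,V+W)+\tfrac12\varphi(P+W,V-W)+2\eps .
\end{equation}
Let $Z$ be the average of $N$ independent random signs. Thus $|Z|\leq1$, $\E Z=0$ and $\E Z^2=1/N$.

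\begin{lem}\label{moves}
\begin{enumerate}
\item If $P\pm V$ and $P\pm V+2W$ lie in $C$, then
$$\varphi(P,V)\leq\E\,\varphi(P+W,V+ZW)+2N\eps .$$
\item If the four points $P\pm V\pm W$ lie in $C$, then
$$\varphi(P,V)\leq\tfrac12\varphi(P,V+W)+\tfrac12\varphi(P,V-W)+8\eps .$$
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply \eqref{step} $N$ times with $W/N$ in place of $W$. Each step moves one endpoint by $2W/N$, so the endpoints stay on the intervals $[P\pm V,P\pm V+2W]$.

For (2), apply \eqref{step} with $W/2$, and then with $-W/2$ to both resulting terms. All endpoints lie in the convex hull of the four given points. We obtain
$$
\varphi(P,V)\leq\tfrac12\varphi(P,V)+\tfrac14\varphi(P,V+W)+\tfrac14\varphi(P,V-W)+4\eps,
$$
which is the claim.
\end{proof}

\subsection{States}
Fix $v_i=y_i-x_i$ with $x_i,y_i\in C$, for $1\leq i\leq k$. After a translation we may assume $0\in C$. Set $z_i=\frac14(x_i+y_i)\in C$, so that $\pm z_i\in K$. Looking at the triangle with vertices $0,x_i,y_i$ we see that
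\begin{equation}\label{room}
z_i+av_i+bz_i\in C\qquad\text{if }|a|\leq\tfrac18\text{ and }|b|\leq\tfrac12 .
\end{equation}

A \emph{state} is a pair $(\theta,\beta)$ of a probability vector $\theta\in\R^k$ and a vector $\beta\in[-\frac14,\frac14]^k$. We write $u_i=\frac1{16}v_i+\beta_iz_i$ and define
$$
P(\theta)=\sum\theta_iz_i,\qquad V(\theta,\beta)=\sum\theta_iu_i,\qquad\Phi(\theta,\beta)=8\,\varphi\big(P(\theta),V(\theta,\beta)\big).
$$
By \eqref{room} the last expression is defined.

Lemma~\ref{psi} gives $\Phi(\theta,0)=\psi(\sum\theta_iv_i)+O(\delta)$. Passing from $0$ to $\beta$ moves each endpoint by a vector in $\mu K$, where $\mu=\sum\theta_i|\beta_i|$. By Lemma~\ref{psi} again, it moves by a distance of at most $\mu D+O(\delta)$. Hence
\begin{equation}\label{compare}
\Big|\Phi(\theta,\beta)-\psi\Big(\sum\theta_iv_i\Big)\Big|\leq16D\sum\theta_i|\beta_i|+O(\delta).
\end{equation}
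We will also use
$$
\Lambda(\theta)=\sum\theta_i\psi(v_i),\qquad R(\theta,\beta)=\sum\theta_i\beta_i^2 .
$$

Call an index $i$ \emph{frozen} if $|\beta_i|>\frac18$. Call a state \emph{terminal} if the frozen indices have total weight at least $\frac14$, or if $\theta_j\geq\frac14$ for some $j$.

\begin{lem}\label{successor}
For each non-terminal state $(\theta,\beta)$ and each $N\geq1$ there is a random state $(\theta',\beta')$, taking finitely many values, such that
\begin{align*}
\E\,\Phi(\theta',\beta')&\geq\Phi(\theta,\beta)-80N\eps, & \E\,\Lambda(\theta')&=\Lambda(\theta),\\
\E\,H(\theta')&\leq H(\theta)-\tfrac1{800}, & \E\,R(\theta',\beta')&\leq R(\theta,\beta)+\tfrac1N .
\end{align*}
\end{lem}

\begin{proof}
The indices that are not frozen have total weight more than $\frac34$, and each has weight less than $\frac14$. So we can divide them into two sets $I_+$ and $I_-$ of weights $\mu_+,\mu_-\geq\frac14$. Set $s_i=\pm1/(40\mu_\pm)$ for $i\in I_\pm$, and $s_i=0$ for frozen $i$. Then
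$$
|s_i|\leq\tfrac1{10},\qquad\sum\theta_is_i=0,\qquad\sum\theta_is_i^2=\tfrac1{1600}\big(\mu_+^{-1}+\mu_-^{-1}\big)\geq\tfrac1{400}.
$$
Let $\zeta$ be a random sign independent of $Z$, and put
$$
\theta_i'=\theta_i(1+\zeta s_i),\qquad\beta_i'=\beta_i+\frac{Z\zeta s_i}{1+\zeta s_i}.
$$
Frozen coordinates of $\beta$ do not change, and the others change by at most $\frac19$. Hence $(\theta',\beta')$ is a state. The claim about $\Lambda$ is clear, and the claim about $H$ follows from \eqref{entropy}. The claim about $R$ follows from $\E Z=0$, $\E Z^2=1/N$ and $\E\theta'=\theta$.

Apply Lemma~\ref{moves}(2) with $W=\sum\theta_is_iu_i$. The four points in question are $\sum\theta_i(z_i\pm(1\pm s_i)u_i)$, and they lie in $C$ by \eqref{room}. Thus
$$
\varphi\big(P(\theta),V(\theta,\beta)\big)\leq\E\,\varphi\big(P(\theta),V(\theta',\beta)\big)+8\eps .
$$
Next, for each value of $\zeta$, apply Lemma~\ref{moves}(1) to the term on the right with $W'=P(\theta')-P(\theta)=\zeta\sum\theta_is_iz_i$. This is allowed, since
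$$
P(\theta)\pm V(\theta',\beta)+2W'=\sum\theta_i\big(z_i+2\zeta s_iz_i\pm(1+\zeta s_i)u_i\big)
$$
lies in $C$ by \eqref{room} and $\frac2{10}+\frac{11}{40}<\frac12$. The new center is $P(\theta')$, and the new half-vector is $V(\theta',\beta)+ZW'=V(\theta',\beta')$. The total loss in $\Phi$ is at most $8(8+2N)\eps\leq80N\eps$.
\end{proof}

\subsection{A maximum principle}

\begin{proof}[Proof of Proposition~\ref{jensen}]
Set $\sigma=(\eps\log^2k/D)^{1/3}$. We have to show $\Delta_k=O(D\sigma)$. Since $\Delta_k\leq D$, we may assume $\sigma\leq2^{-11}$. Choose
$$
M=D/\sigma,\qquad N=\lceil\sigma^{-2}\log k\rceil,\qquad A=800\,(81N\eps+M/N).
$$
Then $N\eps$, $M/N$ and $A$ are $O(D\sigma/\log k)$, and $\delta=O(D\sigma)$. Consider the bounded function
$$
G=\Phi-\Lambda-AH-MR
$$
on the set of states. By Lemma~\ref{successor}, for every non-terminal state there is another state at which $G$ is larger by at least $N\eps$. Therefore the supremum of $G$ equals its supremum over terminal states.

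If the frozen indices have weight at least $\frac14$, then $R\geq\frac1{256}$, and so $G\leq8D-M/256\leq0$.

Suppose that $\theta_j\geq\frac14$. We split off $v_j$ by Lemma~\ref{psi}(3) and apply the definition of $\Delta_k$ to the remaining vectors, whose weight is at most $\frac34$. This gives
$$
\psi\Big(\sum\theta_iv_i\Big)\leq\Lambda(\theta)+\tfrac34\Delta_k+O(\delta).
$$
Moreover, $16D|\beta_i|-M\beta_i^2\leq64D^2/M=64D\sigma$. So \eqref{compare} yields $G\leq\frac34\Delta_k+O(D\sigma)$.

Hence this last bound holds at all states. At a state $(\theta,0)$ it gives, by \eqref{compare},
$$
\psi\Big(\sum\theta_iv_i\Big)-\Lambda(\theta)\leq\tfrac34\Delta_k+A\log k+O(D\sigma)=\tfrac34\Delta_k+O(D\sigma).
$$
Taking the supremum over $\theta$ and the $v_i$, we get $\Delta_k\leq\frac34\Delta_k+O(D\sigma)$, as required.
\end{proof}

Theorems~\ref{convex} and~\ref{main} are now proved.

\section{Examples}\label{examples}

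\subsection{Producing geodesic spaces}
Let $C\subset\R^n$ be compact and convex, with more than one point. A \emph{pair with defect $\eps_0>0$} on $C$ consists of a function $\Theta$ on $C\times C$ and a pseudometric $\rho$ on $C$ such that
\begin{enumerate}
\item $\Theta$ is symmetric, Lipschitz, convex in each variable separately, and zero on the diagonal;
\item $\rho\leq\Theta\leq\rho+\eps_0$.
\end{enumerate}
The next construction is modelled on the Kuratowski embedding.

\begin{lem}\label{realize}
For each such pair there are a compact geodesic space $X$ and a surjective map $F:X\to C$ with affine components such that
$$
\rho(F(x),F(y))\leq d(x,y)\leq\rho(F(x),F(y))+2\eps_0\qquad(x,y\in X).
$$
\end{lem}

\begin{proof}
Choose $L$ such that all functions $\Theta(p,\cdot)$ are $L$-Lipschitz. Let $X$ consist of all $(p,g)$, where $p\in C$ and $g$ is a convex $L$-Lipschitz function on $C$ with
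$$
g(p)=0,\qquad\Theta(p,\cdot)\leq g\leq\rho(p,\cdot)+\eps_0 .
$$
Set $F(p,g)=p$. This map is onto, since we may take $g=\Theta(p,\cdot)$. With $\eta=\eps_0/\operatorname{diam}C$ we define
$$
d\big((p,g),(p',g')\big)^2=\Vert g-g'\Vert_\infty^2+\eta^2|p-p'|^2 .
$$
The function $\rho$ is continuous because $\rho\leq\Theta$. So $X$ is compact by the Arzel\`a--Ascoli theorem. The estimates for $d$ follow from
$$
\rho(p,p')\leq g(p')=g(p')-g'(p')\leq\Vert g-g'\Vert_\infty\leq\rho(p,p')+\eps_0 .
$$

We now find a midpoint of $(p,g)$ and $(p',g')$. Put $\bar p=\frac12(p+p')$, $r=\frac12\Vert g-g'\Vert_\infty$ and
$$
\bar g=\max\{g-r,\ g'-r,\ \Theta(\bar p,\cdot)\}.
$$
This function is convex and $L$-Lipschitz. Since $g(p)=0$ and $g(p')\leq2r$, convexity gives $g(\bar p)\leq r$. Likewise $g'(\bar p)\leq r$, and hence $\bar g(\bar p)=0$.

Moreover, $\rho(p,\bar p)\leq g(\bar p)\leq r$. Therefore
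$$
g-r\leq\rho(p,\cdot)+\eps_0-r\leq\rho(\bar p,\cdot)+\eps_0 .
$$
The same bound holds for $g'-r$ and for $\Theta(\bar p,\cdot)$, so $(\bar p,\bar g)\in X$.

Convexity of $\Theta$ in the first variable gives $\Theta(\bar p,\cdot)\leq\frac12(g+g')\leq g+r$. Since also $g'-r\leq g+r$, we get $\Vert\bar g-g\Vert_\infty\leq r$. In the same way $\Vert\bar g-g'\Vert_\infty\leq r$. Thus $(\bar p,\bar g)$ is a midpoint, and $X$ is geodesic.

Finally, $X$ is a subset of an $\ell^2$-product, and $F$ is the projection to a Euclidean factor. By Subsection~\ref{metric}, $F$ is affine along every geodesic.
\end{proof}

\subsection{A thin cone}
For $0<\sigma\leq\frac1{100}$ consider the cone
$$
Q=\{(m,\tau)\in\R^2\ :\ |\tau|\leq\sigma m\}.
$$
We will change the lengths of intervals that cross $Q$ by an amount depending on their position. Fix a smooth function $\chi:\R\to[0,1]$ with $\chi(0)=1$ and compact support in $(-1,1)$. Let $0<r\leq\kappa\leq1$, and let $h:(0,\infty)\to[0,\kappa]$ be smooth with
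\begin{equation}\label{hbounds}
|a\,h'(a)|\leq r,\qquad|a^2h''(a)|\leq\kappa .
\end{equation}

Call $v=(u,w)$ \emph{transversal} if $|u|<|w|$. The line through $p\in Q\setminus\{0\}$ in such a direction has the equation $m=a+b\tau$, where $b=u/w$ and $a=m(p)-b\tau(p)\geq(1-\sigma)m(p)$. In this case we set
$$
\Vert v\Vert_p=|v|+h(a)\chi(b)|w| .
$$
If $v$ is not transversal or $p=0$, we set $\Vert v\Vert_p=|v|$. Define $\Theta_0(p,q)=\Vert q-p\Vert_p$ for $p,q\in Q$. This function is symmetric, since $a$ and $b$ depend only on the line and an interval in $Q$ ending at $0$ is never transversal.

\begin{lem}\label{norm}
If $\kappa$ is a sufficiently small universal constant, then $\Vert\cdot\Vert_p-\frac12|\cdot|$ is convex for every $p\in Q$.
\end{lem}

\begin{proof}
Let $p=(m,\tau)\neq0$. The function is even, positively homogeneous and smooth away from the origin. It equals $\frac12|\cdot|$ near every non-zero vector that is not transversal. So it suffices to show that
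$$
b\mapsto\tfrac12\sqrt{1+b^2}+h(m-b\tau)\chi(b)
$$
is convex on $[-1,1]$. The first term has second derivative at least $2^{-5/2}$. The second derivative of the other term is $O(\kappa)$, by \eqref{hbounds} and $|\tau|\leq m-b\tau$.
\end{proof}

We fix such a $\kappa$. Then $\Vert\cdot\Vert_p$ is a norm between $|\cdot|$ and $2|\cdot|$. Hence $\Theta_0$ is convex and $2$-Lipschitz in each variable. The next lemma shows that it almost satisfies the triangle inequality, even for long chains.

\begin{lem}\label{chain}
For all points $p=p_0,p_1,\dots,p_l=q$ in $Q$ we have
$$
\sum_{j=1}^l\Theta_0(p_{j-1},p_j)\geq\Theta_0(p,q)-O\big(\sigma^3r^2m(p)\big).
$$
\end{lem}

\begin{proof}
Let $v=q-p$, $v_j=p_j-p_{j-1}=(u_j,w_j)$, $S=\sum|v_j|$ and $m_0=m(p)$. The left side is at least $S\geq|v|$. So we may assume that $v$ is transversal and that $S\leq\Theta_0(p,q)\leq2|v|$.

Transversality gives $|v|\leq\sqrt2\,\sigma(2m_0+|v|)$. Hence $|v|\leq3\sigma m_0$ and $S\leq6\sigma m_0$. In particular, $|m(p_j)-m_0|\leq6\sigma m_0$ and $|\tau(p_j)|\leq2\sigma m_0$ for all $j$.

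Let $m=a_0+b_0\tau$ be the line through $p$ and $q$. The affine function $y=m-a_0-b_0\tau$ vanishes at $p$ and has increments $y_j=u_j-b_0w_j$ along the chain. Put $T=\sum|y_j|$, so that $|y(p_j)|\leq T$.

The component of $v_j$ orthogonal to $v$ has length at least $|y_j|/\sqrt2$. So for $v_j\neq0$ we have $|v_j|-\langle v_j,v/|v|\rangle\geq y_j^2/(4|v_j|)$. Summing and using the Cauchy--Schwarz inequality, we get $S-|v|\geq T^2/(4S)$. For the point $o=(a_0,0)$ we have $\Vert v\Vert_o=\Theta_0(p,q)$, and Lemma~\ref{norm} gives
\begin{equation}\label{excess}
\sum\Vert v_j\Vert_o\geq\Vert v\Vert_o+\tfrac12(S-|v|)\geq\Theta_0(p,q)+\frac{T^2}{8S}.
\end{equation}

We compare $\Vert v_j\Vert_o$ with $\Theta_0(p_{j-1},p_j)$. They agree unless $v_j$ is transversal. In that case let $m=a_j+b_j\tau$ be the line through $p_{j-1}$ and $p_j$. Then $a_j,a_0\geq m_0/2$, so by \eqref{hbounds} the two quantities differ by at most $2r|w_j||a_j-a_0|/m_0$. Furthermore,
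$$
a_j-a_0=y(p_j)-\tau(p_j)(b_j-b_0),\qquad|w_j||b_j-b_0|=|y_j| .
$$
So the sum of $|w_j||a_j-a_0|$ over the transversal steps is at most $ST+2\sigma m_0T\leq8\sigma m_0T$. Together with \eqref{excess} this yields
$$
\sum\Theta_0(p_{j-1},p_j)-\Theta_0(p,q)\geq\frac{T^2}{8S}-16\sigma rT\geq-512\,\sigma^2r^2S .
$$
Since $S\leq6\sigma m_0$, we are done.
\end{proof}

Let $\rho_0(p,q)$ be the infimum of the sums in Lemma~\ref{chain}. It is a pseudometric on $Q$, and
\begin{equation}\label{defect}
\rho_0(p,q)\leq\Theta_0(p,q)\leq\rho_0(p,q)+O\big(\sigma^3r^2m(p)\big).
\end{equation}

Fix a smooth function $\omega:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $k\geq2$ set
$$
h_k(a)=\kappa_0\,\omega(-\log a/\log k).
$$
If $\kappa_0>0$ is a small universal constant, then $h_k$ and $\kappa_0-h_k$ are admissible choices of $h$, with $r=O(1/\log k)$. Note that $h_k(1)=0$ and $h_k(1/k)=\kappa_0$.

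In the next two subsections we define pairs $(\Theta,\rho)$ on convex sets $C$. In each case we consider a convex subset $Y$ of a normed space and a correspondence between $Y$ and $C$ of distortion at most $\lambda$, where distances in $C$ are measured by $\Theta$. We show that $\lambda$ is at least a universal multiple of $\sigma$, once $\sigma$ is small enough.

\subsection{Two functions}\label{plane}
Take $h=\kappa_0-h_2$ and $C=\{p\in Q:m(p)\leq1\}$. By \eqref{defect}, $(\Theta_0,\rho_0)$ is a pair on $C$ with defect $O(\sigma^3)$.

The points $p^\pm=(1,\pm\sigma)$ satisfy $\Theta_0(p^+,p^-)=2\sigma(1+\kappa_0)$. Choose $y^\pm,y^0\in Y$ corresponding to $p^\pm$ and $0$, and choose $q^\pm\in C$ corresponding to $\frac12(y^\pm+y^0)$. The homothety with center $y^0$ and ratio $\frac12$ halves all distances in $Y$. Therefore
$$
\Theta_0(q^+,q^-)=\sigma(1+\kappa_0)+O(\lambda),\qquad|q^\pm|=\Theta_0(0,q^\pm)=\tfrac12+O(\lambda+\sigma^2).
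$$
By the second equation, $q^\pm$ lie within $O(\lambda+\sigma^2)$ of the interval $\{m=\frac12\}$ in $Q$. On this interval $\Theta_0\leq\sigma$, because $h(\frac12)=0$. Hence $\Theta_0(q^+,q^-)\leq\sigma+O(\lambda+\sigma^2)$. We conclude that $\kappa_0\sigma=O(\lambda+\sigma^2)$, as claimed.

\subsection{Many functions}\label{many}
Let $k\geq2$ and $h=h_k$. Consider
$$
C_1=\Big\{p=(p_1,\dots,p_k)\in Q^k\ :\ \sum m(p_i)\leq1\Big\}\subset\R^{2k}.
$$
The norm $|p|_1=\sum|p_i|$ is at most $2$ on $C_1$. By \eqref{defect}, the functions
$$
\Theta_1(p,q)=\sum\Theta_0(p_i,q_i),\qquad\rho_1(p,q)=\sum\rho_0(p_i,q_i)
$$
form a pair with defect $O(\sigma^3/\log^2k)$. The function $\Theta_1$ is $2$-Lipschitz in each variable for the norm $|\cdot|_1$, and $\Theta_1(p,q)\geq|p-q|_1$.

Let $x^i,y^i\in C_1$ have $i$-th entries $(1,-\sigma)$ and $(1,\sigma)$ respectively, and all other entries $0$. For their barycenters $\bar x$ and $\bar y$ we have
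\begin{equation}\label{violation}
\Theta_1(x^i,y^i)=2\sigma,\qquad\Theta_1(\bar x,\bar y)=2\sigma(1+\kappa_0).
\end{equation}
This cannot happen for a norm. However, a correspondence need not respect barycenters, so we add test points that force it to do so.

Let $\mathcal F$ be the set of the $4^k$ linear functions $p\mapsto\sum\ell_i(p_i)$ with $\ell_i\in\{\pm m,\pm\tau\}$. Then
\begin{equation}\label{norming}
\tfrac12|p|_1\leq\max_{f\in\mathcal F}f(p)\leq|p|_1\qquad(p\in\R^{2k}).
\end{equation}
There are unit vectors $e_f\in\R^{24k}$, $f\in\mathcal F$, whose pairwise scalar products lie in $[-\frac12,\frac12]$. Indeed, for independent normalized vectors of random signs, a given pair fails with probability at most $2e^{-3k}$ by Hoeffding's inequality, and $16^ke^{-3k}<1$.

Tensor the $e_f$ with three unit vectors in $\R^2$ that sum to zero. We get unit vectors $e_{f,j}\in\R^{48k}$, $j=1,2,3$, with $\sum_je_{f,j}=0$. Their pairwise scalar products again lie in $[-\frac12,\frac12]$.

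Let $B$ be the closed unit ball of $\R^{48k}$ and put $C=C_1\times B\subset\R^{50k}$. Define
$$
\Theta\big((p,z),(q,z')\big)=\max\Big\{\Theta_1(p,q),\ \max_{f,j}\big|f(p-q)+8\langle e_{f,j},z-z'\rangle\big|\Big\},
$$
and define $\rho$ by the same formula with $\rho_1$ in place of $\Theta_1$. This is a pair with defect $O(\sigma^3/\log^2k)$. We have $\Theta\leq20$, and $\Theta=\Theta_1$ on $C_1\times\{0\}$.

For the test points $t_{f,j}=(0,-e_{f,j})$ we have
$$
\Theta\big((p,z),t_{f,j}\big)\geq8+f(p)+8\langle e_{f,j},z\rangle .
$$
Equality holds if $z=0$: then the right side is at least $6$, and all other terms in the maximum are at most $6$. Averaging over $j$ we obtain
\begin{equation}\label{pin}
\tfrac13\sum_j\Theta\big((p,z),t_{f,j}\big)\geq8+f(p),\qquad\text{with equality if }z=0 .
\end{equation}

Choose $a^i,b^i\in Y$ corresponding to $(x^i,0)$ and $(y^i,0)$, and let $\bar a,\bar b\in Y$ be their barycenters. Let $(p,z)$ and $(q,z')$ correspond to $\bar a$ and $\bar b$. Distance functions are convex on $Y$, so for every $t\in C$
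$$
\Theta\big((p,z),t\big)\leq\frac1k\sum_i\Theta\big((x^i,0),t\big)+2\lambda .
$$
With \eqref{pin} this gives $f(p)\leq f(\bar x)+2\lambda$ for all $f\in\mathcal F$. Hence $|p-\bar x|_1\leq4\lambda$ by \eqref{norming}, and likewise $|q-\bar y|_1\leq4\lambda$. Now \eqref{violation} implies
\begin{align*}
2\sigma(1+\kappa_0)&\leq\Theta_1(p,q)+16\lambda\leq\Vert\bar a-\bar b\Vert+17\lambda\\
&\leq\frac1k\sum_i\Vert a^i-b^i\Vert+17\lambda\leq2\sigma+18\lambda .
\end{align*}
Thus $\lambda\geq\kappa_0\sigma/9$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $2\leq n<100$ take the pair from Subsection~\ref{plane}. For $n\geq100$ take the pair from Subsection~\ref{many} with $k=\lfloor n/50\rfloor$. In both cases $C$ lies in $\R^n$, the function $\Theta$ is universally bounded, and the defect is $\eps_0=O(\sigma^3/\log^2n)$.

Let $X$ and $F$ be given by Lemma~\ref{realize}. A correspondence between $X$ and a convex set $Y$ induces, via $F$, a correspondence between $C$ and $Y$ whose distortion is larger by at most $2\eps_0$. Hence there are universal constants $\sigma_0,c_3,c_4>0$ such that the following holds for $\sigma\leq\sigma_0$. The space $X$ has diameter at most $c_3$, and the fibers of $F$ have diameter at most $c_3\sigma^3/\log^2n$. The Gromov--Hausdorff distance from $X$ to any convex subset of a normed space is at least $c_4\sigma$.

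It remains to take $\sigma=\min\{\sigma_0,(\eps\log^2n/D)^{1/3}\}$ and to multiply the metric by $D/c_3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{negative}]
For (1) we may assume $\eps\leq1$. Apply Theorem~\ref{sharp} with $D=1$ and $\log^2n\geq1/\eps$.

For (2) take the space $X$ from the last proof with $n=2$, before rescaling. The pseudometric $\rho(F(x),F(y))$ is at most $d(x,y)$ and vanishes on pairs that are not separated by affine functions. Hence $d-2\eps_0\leq\bar d\leq d$. So the affine quotient is within Gromov--Hausdorff distance $\eps_0=O(\sigma^3)$ of $X$. For small $\sigma$ this is less than $c_4\sigma$, and the quotient cannot be a convex subset of a normed space.
\end{proof}

\end{document}
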